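\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,slashed}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\KO{{\rm KO}}
\def\dKO{\widehat{\rm KO}{}}
\def\Ind{{\rm Ind}}
\def\an{{\rm an}}
\def\tp{{\rm top}}
\def\Ch{{\rm Ch}}
\def\CS{{\rm CS}}
\def\Ph{{\rm Ph}}
\def\Cl{{\rm Cl}}
\def\Gr{{\rm Gr}}
\def\End{{\rm End}}
\def\sTr{{\sf sTr}}
\def\pt{{\rm pt}}
\def\HH{{\rm H}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\LL{{\mathbb L}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\bS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
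\def\D{\slashed{D}}

\begin{document}

\title{An index theorem in differential KO-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the analytic and topological pushforwards in differential $\KO$-theory agree for families of spin manifolds of any dimension, in every degree and over any base. This follows from a differential index theorem for arbitrary families of real Clifford linear Dirac operators. The proof uses excision and Alexander duality in place of adiabatic limits.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper shows that the differential index of a family of real Dirac operators can be computed by embedding the family in Euclidean space.

Let $\pi\colon X\to B$ be a proper family of $n$-dimensional Riemannian spin manifolds, and let $E\to X$ be a real vector bundle with connection. Berwick-Evans \cite[Theorem~1.3]{BE} refined the index of the $E$-twisted Clifford linear Dirac operator to a class in $\dKO^{-n}(B)$, and left a differential topological index to future work. We compare the following two constructions.

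\begin{defn}[Sketch of Definitions~\ref{defn:an}, \ref{defn:top} and~\ref{defn:push}]
The \emph{analytic pushforward} is a finite rank approximation to the kernel of the Dirac operator, corrected by an eta form of the Bismut superconnection. The \emph{topological pushforward} embeds $X$ in $B\times\R^N$, multiplies by the differential Thom class of the normal bundle, extends by zero and desuspends.
\end{defn}

\begin{thm}\label{thm1}
Let $\pi\colon X\to B$ be a proper family of $n$-dimensional Riemannian spin manifolds over any smooth manifold $B$. For all $n\ge 0$ and $k\in\Z$ the analytic pushforward is well defined on differential $\KO$-classes, and
$$
\pi_!^\an=\pi_!^\tp\colon \dKO^k(X)\to\dKO^{k-n}(B).
$$
\end{thm}

This is the real form of the Freed--Lott theorem \cite{FL}. It is not a formal consequence of the complex theorem, because complexification loses information. For instance, on $\dKO^{-3}(\pt)\simeq\R/\Z$ complexification is multiplication by~$2$.

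The spin hypothesis can be removed. For a Euclidean vector bundle $V\to B$, a \emph{$V$-linear Dirac bundle} is a real graded Clifford module over the vertical tangent bundle, with connection and with a graded commuting Clifford action of $V$ (Definition~\ref{defn:Dirac}). Its index lies in a twisted group $\dKO^{-V}(B)$, which is $\dKO^{-m}(B)$ when $V=\R^m$.

\begin{thm}\label{thm2}
Let $\pi\colon X\to B$ be a proper family of Riemannian manifolds, not necessarily spin or orientable. For every $V$-linear Dirac bundle $\cE\to X$,
$$
\Ind^\an(\cE)=\Ind^\tp(\cE)\in\dKO^{-V}(B).
$$
\end{thm}

Theorem~\ref{thm2} applies, for example, to the Dirac operators of pin$^\pm$ and spin$^h$ families. For an invertible family it determines the Bismut--Cheeger eta form modulo exact forms and Pontryagin characters of real classes (Example~\ref{ex:spectral}). Over a point it computes the reduced eta invariant, with the integrality appropriate to the real structure (Corollary~\ref{cor:eta}).

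\subsection{Comparison with other work}
Freed and Lott \cite{FL} proved the index theorem in complex differential K-theory for spin$^c$ families; the case of a point is due to Klonoff \cite{Kl}. The proof in \cite{FL} rests on adiabatic limits of eta invariants \cite{BC} and the Bismut--Zhang embedding formula \cite{BZ}. Neither is used here.

In the real theory, Grady and Sati \cite{GS} constructed a topological pushforward and proved a Riemann--Roch theorem for it. Gomi and Yamashita \cite{GY} built a model from Clifford modules and raised the problem of describing pushforwards in it. Freed \cite{Fr} explains how eta invariants of spin and pin manifolds fit into $\dKO^\bullet(\pt)$. The closest result to Theorem~\ref{thm1} that we know of is due to Su \cite{Su}. It treats degree $0$ and spin fibers of dimension divisible by~$8$, and uses the adiabatic limit theorem to identify the analytic pushforward with one defined by eta invariants of total spaces. We allow all degrees, dimensions and real Dirac bundles, and we compare with the Pontryagin--Thom pushforward.

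We work in the Hopkins--Singer model \cite{HS} and construct the analytic index there directly. On each member of the spectral cover it is given by the same recipe as the cocycle in \cite{BE}; see Example~\ref{ex:spectral}. We do not use the cocycle model of \cite{BE} or compare its gluing data with our construction. We also do not treat group actions or pseudodifferential operators.

Several ideas are borrowed. Proving an index theorem from excision, multiplicativity and a normalization is the scheme of Atiyah and Singer \cite{AS1}, and the use of a duality class is familiar from bivariant K-theory \cite{CS}. The finite rank stabilization in \S\ref{sec:classes} adapts \cite{AS4} and \cite[\S7]{FL}; compare \cite{GL}. The rotation in \S\ref{sec:excision} comes from Bunke's proof of the relative index theorem \cite{Bu95}. Proving identities in differential cohomology from the vanishing of odd cohomology of a classifying space is the method of Bunke and Schick \cite{BS}.

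\section{The main idea from Alexander duality}

The two indices in Theorem~\ref{thm2} have the same curvature by the local index theorem. They have the same underlying $\KO$-class by the Atiyah--Singer theorem. Their difference $\delta(\cE)$ therefore lies in a torus, namely a real cohomology group modulo a lattice of Pontryagin characters. It is natural in $B$ and independent of the geometric data. We show that it vanishes in three steps.

First embed the fibers $X_b$ in $\R^N\subset\R^{N+1}$. For $y\notin X_b$, the map $x\mapsto (y-x)/|y-x|$ pulls the Bott class of $S^N$ back to $X_b$. Twisting $\cE$ by this class gives a family parameterized by the complement of $X$ in $B\times\R^{N+1}$. Integrating the defect of this family over a large sphere recovers $\delta(\cE)$. By Stokes' theorem we may integrate instead over the boundary of a tube around $X$.

Second, when $y$ lies on the tube, the twisting class is supported in a small ball in $X_b$. The defect satisfies excision, so $X_b$ can be replaced by a sphere containing that ball.

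Third, the resulting family of spheres is the product of a finite rank Clifford module and a family pulled back from a Grassmannian. The defect of the latter comes from the odd real cohomology of the Grassmannian, which vanishes in the relevant range.

\section{Differential $\KO$-theory twisted by a vector bundle}

Manifolds may have corners. Unless we say otherwise, $B$ is compact. Vector bundles are real and carry metrics, connections preserve the metrics, and tensor products are graded. We often omit pullbacks from the notation.

\subsection{Review of differential $\KO$-theory}
For a manifold $U$ put $\cA^k(U)=\bigoplus_j\Omega^{k+4j}(U)$, and let $\HH^k(U)$ be the cohomology of this complex. The Pontryagin character $\Ph\colon\KO^k(U)\to\HH^k(U)$ is normalized to be $8$-periodic. We use the following standard properties of $\dKO$, both with and without compact supports \cite{HS,Bu,BNV,GS}.
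\begin{enumerate}
\item[(K1)] $\dKO^\bullet(U)$ is an $8$-periodic graded commutative ring. The groups $\dKO_c^\bullet(U)$ are modules over it and have external products. They pull back along proper maps and extend by zero along open embeddings, compatibly with products.
\item[(K2)] There are natural exact sequences
\begin{gather*}
\KO^{k-1}(U)\xrightarrow{\Ph}\cA^{k-1}(U)/{\rm im}(d)\xrightarrow{a}\dKO^k(U)\xrightarrow{I}\KO^k(U)\to0,\\
0\to\KO^{k-1}(U;\R/\Z)\to\dKO^k(U)\xrightarrow{R}\cA^k_{\rm cl}(U)\to\KO^k(U;\R/\Z).
\end{gather*}
The maps $I$ and $R$ are multiplicative, $R\circ a=d$, the form $R(x)$ represents $\Ph(Ix)$, and $a(\phi)x=a(\phi\wedge R(x))$.
\item[(K3)] A class $x$ on $[0,1]\times U$ satisfies the \emph{homotopy formula} $x_1-x_0=a(\int_{[0,1]}R(x))$.
\item[(K4)] Call a super vector bundle with connection $L\to U$ \emph{trivial at infinity} if it is identified with $(\R^{r|r},d)$ off a compact set. It then has a natural, additive class $[L]\in\dKO_c^0(U)$ refining its $\KO$-class, with curvature its Pontryagin character form. This class vanishes if $L$ has a parallel odd involution that equals the standard involution $Q_0$ of $\R^{r|r}$ off a compact set. For compact $U$ it is multiplicative.
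\end{enumerate}
By (K3), a class with zero curvature does not change in a smooth family. We use this repeatedly.

\subsection{Twists}
Let $V\to B$ be a vector bundle.

\begin{defn}
Let $\cA^{k-V}(B)$ be the quotient of the fiberwise rapidly decreasing forms in $\cA^k(V)$ by those with zero fiber integral. Every element has a compactly supported representative. Define
$$
\dKO^{k-V}(B):=\dKO^k_c(V)\big/\{a(\phi)\mid \phi\in\cA_c^{k-1}(V),\ \textstyle\int_{V/B}\phi=0\}.
$$
We omit $k$ when $k=0$.
\end{defn}

Fiber integration identifies $\cA^{k-V}(B)$ with forms on $B$ valued in the orientation line of $V$. The forms with zero fiber integral make up an acyclic complex, by the Thom isomorphism. Hence (K2) and (K3) hold for $\dKO^{k-V}(B)$, with forms in $\cA^{\bullet-V}(B)$ and underlying groups $\KO_c^\bullet(V)$. By Fubini's theorem, external products descend to
$$
\dKO^{k-V}(B)\times\dKO^{l-W}(B)\to\dKO^{k+l-V-W}(B),
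$$
where the target is twisted by $V\oplus W$. The classes in $\dKO^{-V}(B)$ killed by both $I$ and $R$ form the torus
$$
\TT^{-V}(B):=\HH_c^{-1}(V)/\Ph(\KO_c^{-1}(V)).
$$
We call $\Ph(\KO_c^{-1}(V))$ \emph{the lattice}. It is discrete, so the kernel of $a$ is closed in the $C^\infty$ topology.

By the five lemma, multiplication by a differential lift of the suspension class of $\R^m$ is an isomorphism
\begin{equation}\label{eq:susp}
\dKO^{k-m-V}(B)\xrightarrow{\ \sim\ }\dKO^{k-V-\R^m}(B).
\end{equation}
Two lifts differ by $a$ of a form with no component of degree $m$, so they give the same map.

\subsection{Noncompact bases}

\begin{lem}\label{lem:limit}
Let $B$ be any smooth manifold, exhausted by compact codimension zero submanifolds $B_i$ with $B_i\subset{\rm int}(B_{i+1})$. Then $\dKO^k(B)\simeq\varprojlim\dKO^k(B_i)$.
\end{lem}

\begin{proof}
The groups $\KO^l(B_i;\R/\Z)$ are compact Lie groups and the restriction maps are continuous. Decreasing sequences of closed subgroups stabilize, so the Mittag-Leffler condition holds. Thus $\KO^l(B;\R/\Z)=\varprojlim\KO^l(B_i;\R/\Z)$ for all $l$. Injectivity follows from the second sequence in (K2).

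Given compatible classes $x_i$, their curvatures glue to a closed form with zero image in $\KO^k(B;\R/\Z)$. This form is $R(x)$ for some $x$. The flat classes $x_i-x|_{B_i}$ are compatible, so they come from a class on $B$.
\end{proof}

For noncompact $B$ we define $\dKO^{k-V}(B)$ as the corresponding limit. Every index below is natural for maps of compact bases, and so extends uniquely to noncompact ones. It therefore suffices to prove Theorems~\ref{thm1} and~\ref{thm2} for compact $B$.

\section{Differential classes from superconnections}\label{sec:classes}

\subsection{Chern forms}
Let $\cH\to U$ be a finite direct sum of finite rank super vector bundles and of bundles $\pi_*\cE$ of smooth sections along the fibers of families of closed manifolds. We give it the $L^2$ metric.

\begin{defn}
A superconnection $\A=D+\nabla+P$ on $\cH$ is \emph{admissible} if:
\begin{enumerate}
\item $D$ is a family of odd self-adjoint first order elliptic operators;
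\item $\nabla$ is a metric connection given by differentiation along horizontal lifts;
\item in suitable local trivializations, the coefficients of $P\in\Omega(U;\End(\cH))$ are smooth families of operators bounded on every Sobolev space. The $j$-form part of $P$ is symmetric for $j\equiv0,3$ and skew for $j\equiv1,2$ mod $4$.
\end{enumerate}
We call $\A$ \emph{invertible} where its $0$-form part $\A_{(0)}$ is invertible.
\end{defn}

Define
$$
\Ch(\A):=\sum_j(2\pi i)^{-j}\,\sTr(e^{-\A^2})_{(2j)},\qquad \A_t:=\sum_jt^{(1-j)/2}\A_{(j)}.
$$
Write $\Ch(\A_\bullet)$ for the Chern form of $dt\,\partial_t+\A_t$ on $(0,\infty)\times U$.

\begin{lem}\label{lem:heat}
The form $\Ch(\A)\in\cA^0(U)$ is closed, natural and additive. It is multiplicative when one factor has finite rank. Moreover:
\begin{enumerate}
\item if $\A_{(0)}^2\ge2\epsilon\ge0$ over a compact set, then each derivative of $\Ch(\A_\bullet)$ is $O(t^Ce^{-\epsilon t})$ there as $t\to\infty$, for some $C$;
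\item if $Q$ is a parallel odd symmetric involution of a finite rank bundle, then $\Ch(\nabla+fQ)=0$ for every function $f$.
\end{enumerate}
\end{lem}

\begin{proof}
The arguments are those of \cite[Chapter~9]{BGV}. The domain of $\A_{(0)}^p$ is the Sobolev space of order $p$. So $e^{-t\A_{(0)}^2}$ is smoothing for $t>0$, and is bounded on each Sobolev space uniformly in $t\ge 0$. The Volterra series for $e^{-t\A^2}$ about $e^{-t\A_{(0)}^2}$ terminates for degree reasons. Each term, and each of its derivatives in the parameters, is an integral over a simplex of a product of finite order operators and heat operators of total time $t$. Using the heat operator of longest time for smoothing shows that the term is trace class and gives (1).

Closedness follows because $\sTr$ kills supercommutators. The symmetry conditions make $\Ch(\A)$ real. Since $\sTr(e^{-\A^2})$ is also real, only degrees divisible by $4$ occur. For (2),
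$$
\sTr\, e^{-(\nabla+fQ)^2}=e^{-f^2}\sTr\big((1-df\,Q)e^{-\nabla^2}\big).
$$
The first term vanishes because $Q$ exchanges the even and odd parts, and the second because $Q$ is odd.
\end{proof}

Let $\CS(\A,\A')$ be the integral over $[0,1]$ of the Chern form of the affine path from $\A$ to $\A'$. Where $\A$ is invertible, put $\eta(\A):=-\int_{[1,\infty)}\Ch(\A_\bullet)$. Then
$$
d\CS(\A,\A')=\Ch(\A')-\Ch(\A),\qquad d\eta(\A)=\Ch(\A).
$$

\subsection{Cycles and their classes}

\begin{defn}
A \emph{cycle over $V\to B$} is an admissible superconnection $\A$ on the total space of $V$ for which there are a compact set $Z\subset V$ and $\epsilon>0$ as follows. Off $Z$, $\A$ is invertible. For $t\ge1$, each derivative of $\Ch(\A_\bullet)$ is $O(t^Ce^{-\epsilon|v|^2})$ everywhere, for some $C$, and is $O(e^{-\epsilon t-\epsilon|v|^2})$ off $Z$. A \emph{homotopy} of cycles is a cycle over $[0,1]\times V\to[0,1]\times B$.
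\end{defn}

By Lemma~\ref{lem:heat}, changing a cycle over a compact set gives a cycle. Isomorphisms of cycles are even orthogonal intertwiners that preserve all Sobolev spaces. They need not come from maps of manifolds.

\begin{ex}\label{ex:L}
Let $L\to V$ be trivial at infinity. Let $\rho$ be a function supported in the trivialized region and equal to $1$ off a compact set. Then $\LL:=\nabla^L+\rho Q_0$ is a cycle. By Lemma~\ref{lem:heat}(2), $\Ch(\LL_\bullet)=\Ch(\nabla^L)$.
\end{ex}

\begin{ex}\label{ex:module}
Fix a connection on $V$. A \emph{$V$-module} is a super vector bundle $E\to B$ with a linear action $\hat c$ of $V$ by odd symmetric operators, $\hat c(v)^2=|v|^2$, and a compatible connection. For $V=\R^m$ this is a bundle of $\Cl_{-m}$-modules in the convention of \cite{BE}. Since
$$
(\nabla^E+\hat c(v))^2=(\nabla^E)^2+|v|^2+\hat c(\nabla v),
$$
the superconnection $\nabla^E+\hat c(v)$ is a cycle over $V$. We write $[E]$ for the class attached to it by the next proposition.
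\end{ex}

\begin{prop}\label{prop:class}
There is a unique assignment of classes $[\A]\in\dKO^{-V}(B)$ to isomorphism classes of cycles such that:
\begin{enumerate}
\item $[\A]$ is additive, natural in $B$, and has curvature $\Ch(\A)$;
\item $[\A]=a(\eta(\A))$ if $\A$ is invertible everywhere;
\item $[\LL]=[L]$ for the cycles of Example~\ref{ex:L}.
\end{enumerate}
Furthermore, $I[\A]\in\KO_c^0(V)$ is the index of the family $\A_{(0)}^+\colon\cH^+\to\cH^-$.
\end{prop}

\begin{proof}
Choose a smooth, compactly supported bundle map $s\colon V\times\R^r\to\cH^-$ such that $\A_{(0)}^++s\colon\cH^+\oplus\R^r\to\cH^-$ is onto at every point. Such maps exist locally by ellipticity, and a partition of unity combines finitely many of them. The kernel $K$ is a vector bundle of smooth sections, and equals $\R^r$ off a compact set. Let $L$ have even part $\R^r$ and odd part $K$, and give it a connection that is trivial at infinity.

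Let $P$ be the odd symmetric operator on $\cH\oplus L$ with
$$
P^+(h,z)=(s(z),{\rm pr}_K(h,z)),\qquad h\in\cH^+,\ z\in\R^r.
$$
Then $\A':=(\A\oplus\nabla^L)+P$ is invertible everywhere, and it equals $\A\oplus\LL$ off a compact set. Properties (1)--(3) and the homotopy formula force
\begin{equation}\label{eq:class}
[\A]=-[L]+a\big(\eta(\A')-\CS(\A\oplus\LL,\A')\big).
\end{equation}
We take this as the definition. Its curvature is $\Ch(\A)$, and its underlying class $[K]-r$ is the index.

Replacing $s$ by $s\oplus0$ adds to $L$ a trivial summand, which contributes nothing by Lemma~\ref{lem:heat}(2). Two choices $s\oplus0$ and $0\oplus s'$ are joined by $(1-\tau)s\oplus\tau s'$, which satisfies the surjectivity condition for all $\tau\in[0,1]$. Extend the connections and cutoff functions along this path. Then \eqref{eq:class} defines a class on $[0,1]\times B$ whose curvature is pulled back from $B$, so its two ends agree. Hence $[\A]$ is well defined, and (1) follows. Taking $r=0$ gives (2).

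For (3), apply \eqref{eq:class} to a cycle of Example~\ref{ex:L}. It suffices to show that
$$
[L']=a\big(\eta(\nabla+Q)-\CS(\LL',\nabla+Q)\big)
$$
whenever $L'$ is trivial at infinity and $Q$ is an invertible odd symmetric endomorphism equal to $Q_0$ off a compact set. Both sides have the same curvature, so their difference is unchanged by deforming $\nabla$, $Q$ and $\rho$. Deform $Q$ to the involution $Q|Q|^{-1}$, then $\nabla$ to $\frac12(\nabla+Q\nabla Q)$, and move the support of $\rho$ into the region where $Q=Q_0$. Now the left side vanishes by (K4) and the right side by Lemma~\ref{lem:heat}(2).
\end{proof}

\subsection{Products}
Let $\A$ and $\A'$ be cycles over $V$ and $W$, one of them of finite rank. Then $\A\boxtimes\A':=\A\otimes1+1\otimes\A'$ is a cycle over $V\oplus W$. Indeed, the Chern forms multiply and the squares of the $0$-form parts add.

\begin{prop}\label{prop:product}
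We have $[\A\boxtimes\A']=[\A]\cdot[\A']$.
\end{prop}

\begin{proof}
The difference of the two sides is biadditive. It has zero curvature, so it is invariant under homotopies of either factor. By the proof of Proposition~\ref{prop:class}, every cycle becomes homotopic to an invertible one after adding some $\LL$. Two cases remain.

Suppose that one factor, say $\A$, is invertible. Then so is $\A\boxtimes\A'$. The closed form $\Ch(\A_\bullet)\wedge\Ch(\A'_\bullet)$ on $[1,\infty)^2\times(V\oplus W)$ decays exponentially on the sector $1\le t'\le t$. Stokes' theorem compares its integrals over the edges $t'=t$ and $t'=1$, giving
$$
\eta(\A\boxtimes\A')=\eta(\A)\wedge\Ch(\A')\mod{\rm im}(d).
$$
This is the claim, by (K2).

Suppose instead that the factors are $\LL$ and $\LL'$. All forms in \eqref{eq:class} then have compact support, so that formula defines a lift $x\in\dKO_c^0(V\oplus W)$ of $[\LL\boxtimes\LL']$. Let $S^V$ and $S^W$ be the fiberwise one-point compactifications. The superconnection $\LL\boxtimes\LL'$ extends to the compact manifold $S^V\times_BS^W$. Using the same map $s$ shows that its class there is the extension of $x$ by zero.

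On this compact manifold we may scale both cutoff functions to zero, and the Chern form is constant along the way. So by Proposition~\ref{prop:class}(3) and (K4), $x$ and $[L]\cdot[L']$ have the same extension by zero. Their difference is thus flat. Extension by zero is split injective on flat classes, because of the sections at infinity. Hence $x=[L]\cdot[L']$.
\end{proof}

\section{The analytic and topological indices}

\subsection{Dirac bundles}
A \emph{family of Riemannian manifolds} is a fiber bundle $\pi\colon X\to B$ with closed $n$-dimensional fibers, a metric on the vertical tangent bundle $T$, and a horizontal distribution. These data determine a connection $\nabla^T$ \cite[\S10.1]{BGV}.

\begin{defn}\label{defn:Dirac}
A \emph{$V$-linear Dirac bundle} is a $\pi^*V$-module $\cE\to X$ with an action $c$ of $T$ by odd skew operators. We require that $c(\xi)^2=-|\xi|^2$, that $c$ anticommute with $\hat c$, and that the connection on $\cE$ be compatible with $c$ and $\nabla^T$.
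\end{defn}

Compatible connections always exist, by a partition of unity. Let $\D$ be the family of Dirac operators on $\pi_*\cE$ and let $\B$ be the Bismut superconnection \cite[Proposition~10.15]{BGV}. Put $\B^V:=\B+\hat c(v)$. Then
$$
(\B^V)^2=\B^2+|v|^2+\hat c(\nabla v),
$$
so each $\B^V_t$ is a cycle over $V$ by Lemma~\ref{lem:heat}.

\begin{ex}\label{ex:spin}
For a spin family with principal spin bundle $P_X$, let $\bS=P_X\times_{{\rm Spin}(n)}\Cl_n$. Setting $\hat c(e_i)s=(-1)^{|s|}se_i$ makes $\bS$ an $\R^n$-linear Dirac bundle. Its Dirac operator is the Clifford linear Dirac operator of \cite[II.7]{LM}.
\end{ex}

\subsection{The symbol module}
The exterior algebra of a Euclidean bundle carries anticommuting actions $c(w)=w\wedge-\,\iota_w$ and $\hat c(w)=w\wedge+\,\iota_w$. Fix an irreducible graded $\Cl_8$-module $\Delta_8$. For $N$ divisible by $8$, put $\Delta_N=\Delta_8^{\otimes N/8}$, so that $\Cl_N\simeq\End(\Delta_N)$. Then
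$$
\Lambda\R^N\simeq\Delta_N\otimes F_N
$$
for an $\R^N$-module $F_N=F_8^{\otimes N/8}$, and $\hat c(\R^N)$ generates $\End(F_N)$. By \cite{ABS}, the class $\beta_N:=[F_N]$ refines a generator of $\KO_c^0(\R^N)$. By \eqref{eq:susp} and periodicity, multiplication by $\beta_N$ is an isomorphism $\dKO^{k-V}(B)\to\dKO^{k-V-\R^N}(B)$.

Choose an embedding $\iota\colon X\to B\times\R^N$ over $B$, with $N$ divisible by $8$. Let $\nu$ be its fiberwise normal bundle, with the projected connection. Polar decomposition of $d\iota$ gives an isometry $T\oplus\nu\simeq\R^N$. Thus $\cE\otimes\Lambda\nu$ is a $\Cl_N$-module through $c$, and
$$
\cE\otimes\Lambda\nu\simeq\Delta_N\otimes F
$$
for a $(\nu\oplus V)$-module $F\to X$, the \emph{symbol module}. The connection on $F$ is induced by that of $\cE\otimes\Lambda\nu$ and the spin lift of $\nabla^T\oplus\nabla^\nu$ to $\Delta_N$.

Choose a tubular neighborhood $j\colon\nu\to B\times\R^N$ over $B$. By Fubini's theorem, extension by zero descends to a map
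$$
j_!\colon\dKO^{k-\nu-V}(X)\to\dKO^{k-\R^N-V}(B).
$$
On forms, $j_!$ is integration along the fibers of $\pi$.

\subsection{Review of the families index theorems}
We need two classical results in the following form.

\begin{thm}[Atiyah--Singer]\label{thm:AS}
We have $I[\B^V]\cdot I\beta_N=j_!I[F]$ in $\KO_c^0(\R^N\oplus V)$.
\end{thm}

\begin{proof}
The class $I[\B^V]$ is the index of the order zero elliptic family
$$
(1-|v|^2)^{1/2}\D(1+\D^2)^{-1/2}+\hat c(v)
$$
on the unit disc bundle of $V$. On the sphere bundle this is the bundle isomorphism $\hat c(v)$. Clutching extends it by the identity to a real elliptic family over $S^V$, to which the real families index theorem \cite{AS5} applies.

The product of the symbol with the ${\rm KR}$-Thom class of $\nu\otimes\C$ is the complexification of $\cE\otimes\Lambda\nu$, with the odd endomorphism $ic(\xi)+\hat c(w)+\hat c(v)$ for $\xi\in T\oplus\nu=\R^N$ and $w\in\nu$. This is $[\Delta_N,ic(\xi)]\times I[F]$. The index theorem says that its extension by zero is the index times the Thom class of $\C^N$. That Thom class is $[\Delta_N,ic(\xi)]\times I\beta_N$, and we cancel the common factor.
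\end{proof}

\begin{thm}[Bismut, Bismut--Freed, Mathai--Quillen]\label{thm:local}
Consider all forms modulo those with zero integral along $V$. As $t\to0$, the $dt$-component of $\Ch(\B^V_\bullet)$ is $O(t^{-1/2})$ and $\Ch(\B^V_t)$ converges, in both cases with all derivatives along $B$. The limit satisfies
$$
R(\beta_N)\cdot\lim_{t\to0}\Ch(\B^V_t)=j_!\big(\hat A(\nabla^T)\hat A(\nabla^\nu)R[F]\big).
$$
\end{thm}

\begin{proof}
Rescaling $v$ does not change fiber integrals, so we may use $\B_t+\hat c(v)$. The small time asymptotics are fiber integrals of densities that are local on $X$. To compute these densities we may complexify and choose local spin structures. Let $m$ be the rank of $V$.

If $n+m$ is odd, the product of all the Clifford generators and the grading is an odd, invertible, parallel operator that supercommutes with the superconnection. All the densities then vanish, and so does $R[F]$ for the same reason.

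If $n+m$ is even, then $\cE\otimes\C$ is locally the spinor bundle of $T\oplus V$ tensored with a super vector bundle $E$. By the Mathai--Quillen formula \cite{MQ}, integrating the spinor factor over $V$ contributes a constant times $\hat A(\nabla^V)^{-1}$, and likewise for $\nu\oplus V$. The remaining factor on the left is treated by the local families index theorem and its transgression. These are \cite{Bis}, \cite[Theorems~10.23 and~10.32]{BGV} for $n$ even, and \cite[Theorem~2.10]{BF}, \cite{BC} for $n$ odd. They give the estimate on the $dt$-component. They also show that each side of the formula is a constant multiple of
\begin{equation}\label{eq:density}
\hat A(\nabla^V)^{-1}\int_{X/B}\hat A(\nabla^T)\,{\rm ch}(\nabla^E),
\end{equation}
with constants depending only on $n$, $m$ and $N$.

By Theorem~\ref{thm:AS} the two sides are cohomologous for every family. The form \eqref{eq:density} is not always exact: take a product of tori and the real Dirac bundle underlying the complex spinors twisted by a suitable line bundle. So the constants agree.
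\end{proof}

\subsection{The two differential indices}

\begin{defn}\label{defn:an}
The \emph{analytic index} of $\cE$ is
$$
\Ind^\an(\cE):=[\B^V_t]-a\Big(\int_{(0,t]}\Ch(\B^V_\bullet)\Big)\in\dKO^{-V}(B).
$$
The integral converges by Theorem~\ref{thm:local}. The class is independent of $t>0$ by the homotopy formula, and its curvature is $\lim_{t\to0}\Ch(\B^V_t)$.
\end{defn}

\begin{ex}\label{ex:spectral}
If $\D$ is invertible, then $\Ind^\an(\cE)=a(-\int_{(0,\infty)}\Ch(\B^V_\bullet))$. This is the image of the Bismut--Cheeger eta form.

More generally, suppose that $\lambda>0$ is never an eigenvalue of $\D^2$. The eigenspaces below $\lambda$ form a $V$-module $\cH^{<\lambda}$, with the projected connection. Enlarge $\pi_*\cE$ by $\cH^{<\lambda}\otimes\R^{0|1}$, so that it contains $\cH^{<\lambda}\otimes\R^{1|1}$. Adding $1\otimes Q_0$ on this subbundle makes $\D$ invertible. By Proposition~\ref{prop:product}, the added module has class $-[\cH^{<\lambda}]$. Hence
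$$
\Ind^\an(\cE)=[\cH^{<\lambda}]+a(\eta_\lambda).
$$
Here $-\eta_\lambda$ is the integral of the Chern form along the path that starts at $t=0$, switches on the perturbation at $t=1$, and continues to $t=\infty$. This is the recipe used in \cite[\S7]{FL} and in the proof of \cite[Theorem~1.3]{BE}.
\end{ex}

Let $\widetilde A\in\cA^{-1}(X)$ be the Chern--Simons form of $\hat A$ from the trivial connection on $\R^N$ to $\nabla^T\oplus\nabla^\nu$. Thus $d\widetilde A=\hat A(\nabla^T)\hat A(\nabla^\nu)-1$.

\begin{defn}\label{defn:top}
The \emph{differential symbol} and the \emph{topological index} of $\cE$ are defined by
$$
\hat\sigma(\cE):=(1+a(\widetilde A))\cdot[F]\in\dKO^{-\nu-V}(X),\qquad \Ind^\tp(\cE)\cdot\beta_N:=j_!\hat\sigma(\cE).
$$
\end{defn}

By Proposition~\ref{prop:product}, every module $E$ on $X$ satisfies
\begin{equation}\label{eq:symbolproduct}
\hat\sigma(\cE\otimes E)=\hat\sigma(\cE)\cdot[E].
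\end{equation}

\begin{lem}\label{lem:independent}
The class $\Ind^\tp(\cE)$ does not depend on $\iota$ or $j$.
\end{lem}

\begin{proof}
An isotopy of $(\iota,j)$ gives a class on $[0,1]\times B$. By Theorem~\ref{thm:local} its curvature is pulled back from $B$, so its two ends agree. Replacing $\iota$ by $(\iota,0)\colon X\to B\times\R^{N+8}$ and $j$ by $j\times{\rm id}$ replaces $F$ by $F\otimes F_8$. By Proposition~\ref{prop:product}, this multiplies both $j_!\hat\sigma(\cE)$ and $\beta_N$ by $\beta_8$. Any two choices are isotopic after enough such stabilizations.
\end{proof}

\subsection{The defect}
Put $\delta(\cE):=\Ind^\an(\cE)-\Ind^\tp(\cE)$. If the metric on $T$ is changed, we transport the action $c$ along the positive definite isometry between the two metrics.

\begin{lem}\label{lem:defect}
The class $\delta(\cE)$ lies in $\TT^{-V}(B)$ and has the following properties.
\begin{enumerate}
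\item It is additive in $\cE$ and natural under base change.
\item It is independent of the metric on $T$, the horizontal distribution, and the connections on $V$ and $\cE$.
\item For a $W$-module $E\to B$ we have $\delta(\cE\otimes\pi^*E)=\delta(\cE)\cdot[E]$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorems~\ref{thm:AS} and~\ref{thm:local} give $I\delta=0$ and $R\delta=0$. Both indices are additive and natural, which is (1). Any two sets of data in (2) are joined by a family over $[0,1]\times B$, and $\delta$ is flat.

For (3), the cycle of $\cE\otimes\pi^*E$ is the product of $\B^V$ and the cycle of $E$. Apply Proposition~\ref{prop:product} to the first term of Definition~\ref{defn:an}. In the second term, the integral of $\Ch(\B^V_\bullet)$ is multiplied by $R[E]$, since rescaling $W$ does not change fiber integrals. So $\Ind^\an$ is multiplied by $[E]$. The same holds for $\Ind^\tp$ by \eqref{eq:symbolproduct}.
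\end{proof}

By (1) and (2), the formula $\delta(\cE;[E]-[E']):=\delta(\cE\otimes E)-\delta(\cE\otimes E')$ defines a homomorphism
$$
\delta(\cE;-)\colon\KO^0(X)\to\TT^{-V}(B).
$$

\section{Excision}\label{sec:excision}

\begin{prop}\label{prop:excision}
Let $\cE\to X$ and $\cE'\to X'$ be $V$-linear Dirac bundles on two families over $B$. Suppose that $X$ and $X'$ have a common open subset $O$ over $B$. Suppose also that over $O$ the vertical metrics agree and $\cE\simeq\cE'$ as graded modules for $c$ and $\hat c$. Then every $x\in\KO_c^0(O)$, extended by zero, satisfies $\delta(\cE;x)=\delta(\cE';x)$.
\end{prop}

\begin{proof}
Write $x=[E]-r$, where $E$ is a bundle with connection that is identified with $(\R^r,d)$ off a compact set $Z\subset O$. Extend $E$ trivially to $X$ and to $X'$. By Lemma~\ref{lem:defect}(2), after shrinking $O$ we may assume that the horizontal distributions and connections also agree on $O$. We show for both indices that
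\begin{equation}\label{eq:cutpaste}
\Ind(\cE\otimes E)+\Ind(\cE'\otimes\R^r)=\Ind(\cE\otimes\R^r)+\Ind(\cE'\otimes E).
\end{equation}

\emph{The topological index.} Let $\iota$ and $\iota'$ be fiberwise embeddings of $X$ and $X'$. Let $\chi\in C_c^\infty(O)$ equal $1$ near $Z$. The embeddings $(\iota,\chi\iota')$ of $X$ and $(\chi\iota,\iota')$ of $X'$ agree near $Z$. We may choose their tubular neighborhoods to agree there too. By naturality, $\hat\sigma(\cE)$ and $\hat\sigma(\cE')$ then agree on a compact neighborhood of $Z$. The differential class $\hat x=[E]-r$ is compactly supported in the interior of that neighborhood. Hence
$$
j_!(\hat x\cdot\hat\sigma(\cE))=j'_!(\hat x\cdot\hat\sigma(\cE')).
$$
By \eqref{eq:symbolproduct}, this is \eqref{eq:cutpaste} for $\Ind^\tp$.

\emph{The analytic index.} Let $\A$ and $\A'$ be the cycles $\B^V$ on
$$
\cH=\pi_*(\cE\otimes E)\oplus\pi'_*(\cE'\otimes\R^r),\qquad \cH'=\pi_*(\cE\otimes\R^r)\oplus\pi'_*(\cE'\otimes E).
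$$
Choose $\theta\in C_c^\infty(O)$ equal to $\pi/2$ near $Z$, and define
$$
\Phi\colon\cH\to\cH',\qquad\Phi(f,f')=(\cos\theta\,f-\sin\theta\,f',\ \sin\theta\,f+\cos\theta\,f').
$$
Near $Z$ this is $(f,f')\mapsto(-f',f)$, and outside $O$ it is the identity. On $O\setminus Z$ all four bundles are $\cE\otimes\R^r$, and $\Phi=e^{\theta J}$ with $J(f,f')=(-f',f)$. So $\Phi$ is a well defined orthogonal isomorphism preserving Sobolev spaces, and
$$
\Phi^{-1}\A'\Phi=\A+G,\qquad G:=[\B,\theta]J=\big(c(d^{\rm vert}\theta)+d^{\rm hor}\theta\big)J.
$$

The operator $G$ has order zero and is supported in the compact set ${\rm supp}(d\theta)\subset O\setminus Z$. It is a smooth family in local trivializations defined by the horizontal distributions, because these agree on $O$. It also supercommutes with $\hat c(v)$. Thus $\A^s:=\A+sG$, $s\in[0,1]$, is a homotopy of cycles. By the homotopy formula, the right side of \eqref{eq:cutpaste} minus the left side equals $a(\psi_t)$ for every $t>0$, where
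$$
\psi_t=\CS(\A_t,(\A+G)_t)-\int_{(0,t]}\Ch(\A'_\bullet)+\int_{(0,t]}\Ch(\A_\bullet).
$$
The last two terms tend to zero with $t$, by Theorem~\ref{thm:local}. We show that the first term does too. Then $\psi_1=\lim_{t\to0}(\psi_1-\psi_t)$ lies in the closed subgroup $\ker(a)$, which finishes the proof.

Write $(\A^s)^2=|v|^2+\cL_s$. The variable $v$ enters $\cL_s$ polynomially, and only through terms of positive form degree. So $e^{-t\cL_s}$ is polynomial in $v$. Up to constants and fixed powers of $t$ in each form degree, the first term of $\psi_t$ is
$$
\int_{V/B}\int_0^1e^{-t|v|^2}\,\sTr(e^{-t\cL_s}G)\,ds.
$$
It therefore suffices to show that the coefficients of $\sTr(e^{-t\cL_s}G)$ are $O(t^\infty)$, with all derivatives and uniformly in $s$.

For comparison, let $\B^V$ now denote the cycle of $\cE$ itself. On $\pi_*(\cE\otimes\R^{2r})$ consider $e^{-s\theta J}(\B^V\otimes1)e^{s\theta J}$, and write its square as $|v|^2+\cL'_s$. This is a family of differential operators on $X$. It agrees with $\cL_s$ on sections supported in $O\setminus Z$. Since $e^{s\theta J}$ commutes with $G$ and ${\rm tr}(J)=0$, we have
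$$
\sTr(e^{-t\cL'_s}G)=0.
$$
Let $\chi\in C_c^\infty(O\setminus Z)$ now be a function equal to $1$ near ${\rm supp}(d\theta)$. Duhamel's formula gives
$$
\chi e^{-t\cL'_s}G-e^{-t\cL_s}G=\int_0^te^{-(t-\tau)\cL_s}[\cL'_s,\chi]e^{-\tau\cL'_s}G\,d\tau.
$$
The operators $[\cL'_s,\chi]$ and $G$ have disjoint supports. By off-diagonal decay of the heat kernel of $\cL'_s$ \cite[Chapters~2 and~9]{BGV}, the kernel of $[\cL'_s,\chi]e^{-\tau\cL'_s}G$ is $O(\tau^\infty)$ with all derivatives. By the proof of Lemma~\ref{lem:heat}, $e^{-(t-\tau)\cL_s}$ and each of its parameter derivatives have finite order, uniformly for $0\le\tau\le t\le1$. So the right side is $O(t^\infty)$ in trace norm. Since $G\chi=G$, the first term on the left has supertrace zero. The claim follows.
\end{proof}

\section{The families differential index theorem}

\subsection{A universal family of spheres}
Fix $N$ divisible by $8$. Let $\Gr$ be the Grassmannian of $n$-planes in $\R^N$, with tautological splitting $T\oplus\nu=\R^N$. Let $e$ be the last basis vector of $\R^{N+1}$, and form the unit sphere bundles
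$$
\Sigma=S(T\oplus\R e)\to\Gr,\qquad Y=S(\nu\oplus\R e)\to\Gr.
$$
Stereographic projection identifies $T$ with $\Sigma\setminus\{-e\}$. We scale it so that it sends $0$ to $e$ with derivative the identity.

For $p\in\Sigma$, the operator $c(p)\hat c(e)$ is an even symmetric involution of $\Lambda(T\oplus\R e)$. It commutes with $c(p^\perp)$ and with $\hat c(T)$. Its $(-1)$-eigenspaces, with any compatible connection, form a $T$-linear Dirac bundle $\cU\to\Sigma$. Along the section $p=e$ we have $\cU=\Lambda T$.

Let $C=\{y\in S^N\mid\langle y,e\rangle\ge\frac12\}$. Represent a generator $\kappa\in\widetilde\KO{}^0(S^N)$ by a virtual bundle trivialized outside $C$. Define
$$
g_0\colon T\times_{\Gr}Y\to S^N,\qquad g_0(\xi,u)=\frac{u-\xi}{|u-\xi|}.
$$
On $g_0^{-1}(C)$ we have $|\xi|\le2$. So $\zeta:=g_0^*\kappa$ is compactly supported, and extends by zero to $\Sigma\times_{\Gr}Y$. Regarding the latter as a family over $Y$, we obtain $\delta(\cU;\zeta)\in\TT^{-T}(Y)$.

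\begin{lem}\label{lem:universal}
Let $f\colon X\to\Gr$ be a smooth map from a compact manifold with $\dim X<N-n$. Then $\delta(\cU;\zeta)$ pulls back to zero on $f^*Y$.
\end{lem}

\begin{proof}
The section $u=-e$ of $Y$ has complement $\nu$. It gives a splitting
$$
\HH_c^{-1}(T\times_{\Gr}Y)\simeq\HH_c^{-1}(T)\oplus\HH_c^{-1}(T\oplus\nu),
$$
which is natural under pullback. Over this section $g_0$ misses $C$, so $\zeta$ and its defect vanish there. Hence $\delta(\cU;\zeta)$ has a representative in the second summand.

Since $T\oplus\nu=\Gr\times\R^N$, this summand is $\HH^{-1}(\Gr)$ and consists of classes of odd degree. In degrees below $N-n$ the real cohomology of $\Gr$ is that of $B{\rm O}(n)$, which is even. Classes of higher degree pull back to zero on $X$.
\end{proof}

\subsection{The index theorem for Dirac bundles}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We must show that $\delta(\cE)=0$. Embed $X$ in $B\times\R^N$ over $B$, with $N$ divisible by $8$ and $N>n+\dim X$. By Lemma~\ref{lem:defect}(2) we may give the fibers the induced metric. After a dilation we may assume the following.
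\begin{itemize}
\item The fiberwise normal disc bundle of radius $2$ in $B\times\R^{N+1}$ is embedded.
\item For $x_0\in X_b$, the points of $X_b$ within distance $3$ of $x_0$ lie on a graph $\{x_0+\xi+h(\xi)\}\subset X_b$. Here $\xi\in T_{x_0}$ with $|\xi|<4$, and $h(\xi)\in\nu_{x_0}$ depends smoothly on $(x_0,\xi)$ and vanishes to second order at $\xi=0$.
\end{itemize}
From now on $\Sigma$, $Y$, $\cU$ and $\zeta$ denote their pullbacks along the Gauss map $X\to\Gr$.

\smallskip
\emph{Step 1: duality.} For large $\varrho$ let
$$
M=\{(b,y)\in B\times\R^{N+1}\mid |y|\le\varrho,\ {\rm dist}(y,X_b)\ge1\}.
$$
This is a fiber bundle over $B$. Its fiberwise boundary is $(B\times S^N)\sqcup Y$, where $(x_0,u)\in Y$ corresponds to $y=x_0+u$. Define
$$
g\colon X\times_BM\to S^N,\qquad g(x,y)=\frac{y-x}{|y-x|}.
$$
The family $X\times_BM\to M$ has a defect $\delta(\cE;g^*\kappa)\in\TT^{-V}(M)$. Choose a representative $\omega\in\HH_c^{-1}(M\times_BV)$. By Stokes' theorem,
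\begin{equation}\label{eq:Stokes}
\int_{S^N}\omega=\int_{Y/B}\omega\in\HH_c^{-1}(V).
\end{equation}

Both boundary pieces are fiberwise hypersurfaces in $B\times\R^{N+1}$ with trivial normal bundle. Integration along either one is therefore a suspension, followed by extension by zero and an $(N+1)$-fold desuspension. These operations commute with $\Ph$. Since $8$ divides $N$, both integrals carry the lattice into the lattice.

Over $B\times S^N$ the map $g$ is homotopic to the projection onto $S^N$. By Lemma~\ref{lem:defect}(3), the defect there is $\delta(\cE)\times\kappa$. As $\int_{S^N}\Ph(\kappa)=\pm1$, the left side of \eqref{eq:Stokes} represents $\pm\delta(\cE)$. So it suffices to prove that $\delta(\cE;g^*\kappa)$ vanishes over $Y$.

\smallskip
\emph{Step 2: localization.} Let $O=\{(\xi,u)\in T\times_XY\mid|\xi|<3\}$. It is an open subset of $\Sigma\times_XY$. Through $\xi\mapsto x_0+\xi+h(\xi)$ it is also an open subset of $X\times_BY$.

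Suppose that $g(x,x_0+u)\in C$. Since $\langle x_0+u-x,e\rangle=\langle u,e\rangle\le1$, we get $|x_0+u-x|\le2$. Hence $|x-x_0|\le3$, and $x$ lies on the graph. The $T_{x_0}$-component of $x_0+u-x$ is $-\xi$, so $|\xi|\le2$. Thus $g^*\kappa$ is the extension by zero of a compactly supported class on $O$.

On $O$, the vectors $u-\xi-\tau h(\xi)$, $\tau\in[0,1]$, never vanish. Their directions lie in $C$ only if $|\xi|\le2$. They give a homotopy from $g_0$ to $g$, so this compactly supported class is $\zeta$.

\smallskip
\emph{Step 3: a model for $\cE$.} The bundle $\cE\otimes F_N\to X$ carries the actions $c(T)$ and $\hat c(V)$ on $\cE$, and the action $\hat c(T\oplus\nu)$ on $F_N$. The two actions of $T$ generate the algebra $\End(\Lambda T)$. Hence
$$
\cE\otimes F_N\simeq\Lambda T\otimes F'
$$
for a $(\nu\oplus V)$-module $F'\to X$, to which we give any compatible connection.

Now $\cU\otimes F'$ is an $(\R^N\oplus V)$-linear Dirac bundle on the family $\Sigma\to X$. Since $\hat c(\R^N)$ generates $\End(F_N)$, there is an isomorphism of modules
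$$
\cU\otimes F'\simeq\cE'\otimes F_N
$$
for a $V$-linear Dirac bundle $\cE'\to\Sigma$. Along the section $e$ we have $\cU=\Lambda T$, and so $\cE'|_e\simeq\cE$. Pull everything back to $Y$. Lemma~\ref{lem:defect}(2),(3) and Lemma~\ref{lem:universal} give
$$
\delta(\cE';\zeta)\cdot\beta_N=\delta(\cU\otimes F';\zeta)=\delta(\cU;\zeta)\cdot[F']=0.
$$
Multiplication by $\beta_N$ is injective, so $\delta(\cE';\zeta)=0$.

\smallskip
\emph{Step 4: excision.} Change the vertical metric of $\Sigma\times_XY$ so that on $O$ it agrees with that of $X\times_BY$. This does not change the defect, and the two metrics already agree along $\xi=0$. The modules $\cE$ and $\cE'$ are isomorphic along $\xi=0$. Parallel transport along the rays $\tau\mapsto\tau\xi$, using compatible connections, extends this isomorphism over $O$. By Proposition~\ref{prop:excision}, over $Y$ we have
$$
\delta(\cE;g^*\kappa)=\delta(\cE';\zeta)=0.
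$$
By Step 1, $\delta(\cE)=0$.
\end{proof}

\subsection{Pushforwards in all degrees}
For a form $\phi$ on $X$, define $\pi^\cE_*\phi$ by
$$
\pi_*^\cE\phi\cdot R(\beta_N)=j_!(\phi\wedge R(\hat\sigma(\cE))).
$$
By the local computation in Theorem~\ref{thm:local}, this is the fiber integral of $\phi$ against the local index density of $\cE$. In particular it does not depend on the embedding.

\begin{defn}\label{defn:push}
For a $V$-linear Dirac bundle $\cE$, define $\pi_!^\tp\colon\dKO^k(X)\to\dKO^{k-V}(B)$ by
$$
\pi_!^\tp(x)\cdot\beta_N=j_!(x\cdot\hat\sigma(\cE)).
$$
Every $x\in\dKO^0(X)$ has the form $[E]+a(\phi)$ for a super vector bundle with connection $E$, by (K2) and (K4). Put
$$
\pi_!^\an(x):=\Ind^\an(\cE\otimes E)+a(\pi_*^\cE\phi).
$$
For $x$ of any degree $k$, choose $l\ge1$ with $k+l\equiv0$ mod $8$, and a lift $\hat\kappa\in\dKO^l(S^l)$ of the suspension class. Using the family $S^l\times X\to S^l\times B$, define $\pi_!^\an(x)$ by
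$$
\hat\kappa\times\pi_!^\an(x)=\pi_!^\an(\hat\kappa\times x).
$$
\end{defn}

The last step extends to all degrees the suspension used for odd classes in \cite[\S9]{FL}.

\begin{prop}\label{prop:push}
For every $\cE$ and $k$, the map $\pi_!^\an$ is well defined and equals $\pi_!^\tp$.
\end{prop}

\begin{proof}
In degree $0$, equation \eqref{eq:symbolproduct} and (K2) give
$$
\pi_!^\tp([E]+a(\phi))=\Ind^\tp(\cE\otimes E)+a(\pi_*^\cE\phi).
$$
By Theorem~\ref{thm2} this is $\pi_!^\an(x)$, whichever presentation of $x$ is used.

In degree $k$ it follows that
$$
\pi_!^\an(\hat\kappa\times x)=\pi_!^\tp(\hat\kappa\times x)=\hat\kappa\times\pi_!^\tp(x).
$$
Multiplication by $\hat\kappa$ is injective on curvatures, and on flat classes by the suspension isomorphism. So it is injective. The equation defining $\pi_!^\an(x)$ therefore has exactly one solution, namely $\pi_!^\tp(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
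Take $\cE=\bS$ from Example~\ref{ex:spin}, and identify $\dKO^{k-\R^n}(B)$ with $\dKO^{k-n}(B)$ by \eqref{eq:susp}. Choose the sign of the suspension class so that $\pi^\bS_*\phi=\int_{X/B}\phi\wedge\hat A(\nabla^T)$.

The symbol module of $\bS$ has rank $2^{N/2}$, so it is a spinor bundle for $\nu\oplus\R^n$. Thus $\hat\sigma(\bS)$ is a differential refinement of the Atiyah--Bott--Shapiro Thom class, and $\pi_!^\tp$ is the associated Pontryagin--Thom pushforward. Proposition~\ref{prop:push} proves the theorem for compact $B$. Lemma~\ref{lem:limit} extends it to all $B$.
\end{proof}

\begin{rmk}
No suspension is needed for the class of an $\R^l$-module $E\to X$. By \eqref{eq:symbolproduct} and Theorem~\ref{thm2}, the pushforward of $[E]\in\dKO^{-l}(X)$ corresponds to $\Ind^\an(\cE\otimes E)$ under \eqref{eq:susp}.
\end{rmk}

\subsection{Eta invariants}
Let $B=\pt$ and $V=\R^m$ with $m\equiv3$ mod $4$. Then $\KO^{-m}(\pt)=0$ and $\KO^{-m-1}(\pt)\simeq\Z$. We identify $\dKO^{-m}(\pt)$ with $\R/\Z$ by sending a generator of the lattice to $1$.

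Let $\gamma$ be the grading involution of $\cE$, and put $\Theta=\gamma\,\hat c(e_1)\cdots\hat c(e_m)$. This is an odd symmetric involution that anticommutes with $\hat c$ and commutes with $\D$. So $A:=\Theta\D$ is an even self-adjoint elliptic operator. Let $\eta_{\rm APS}(A)$ be its Atiyah--Patodi--Singer invariant \cite{APS}, and let $d_m$ be the dimension of the irreducible graded $\Cl_{-m}$-module. All multiplicities are counted over $\R$.

\begin{cor}\label{cor:eta}
For every $\R^m$-linear Dirac bundle on a closed manifold,
$$
\Ind^\tp(\cE)=\pm\frac{\eta_{\rm APS}(A)+\dim\ker A}{2d_m}\in\R/\Z,
$$
with a sign that depends only on the chosen generator.
\end{cor}

\begin{proof}
Decompose the eigenspaces of $A$ into irreducible graded $\Cl_{-m}$-modules. These are all isomorphic, since $m$ is odd. On a summand with eigenvalue $\lambda$ we have $\D=\lambda\Theta$. By \cite{ABS}, the operator $y\Theta+\hat c(v)$ on such a summand represents a generator of $\KO_c^0(\R^{m+1})$. Its Chern form is a Gaussian. After integration over $v$ it becomes $\pm\pi^{-1/2}e^{-y^2}dy$ in our normalization.

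Adding $\Theta$ on $\ker A$ makes $\D$ invertible. Compute $\Ind^\an(\cE)$ along the path that switches on this perturbation at $t=1$. On a summand of the kernel, $y$ runs from $0$ to $\infty$, which contributes $\pm\frac12$. On the other summands $y=\sqrt t\lambda$, and together they contribute
$$
\pm\frac1{2d_m\sqrt\pi}\int_0^\infty t^{-1/2}\,{\rm Tr}(Ae^{-tA^2})\,dt=\pm\frac{\eta_{\rm APS}(A)}{2d_m},
$$
with the same sign. The integral converges by Theorem~\ref{thm:local}. Now apply Theorem~\ref{thm2}.
\end{proof}

\begin{ex}
Let $X$ be a closed spin manifold of dimension $n\equiv3$ mod $4$, and let $E$ be a real bundle with connection. Let $\xi=\frac12(\eta_{\rm APS}+\dim_\C\ker)$ be the reduced eta invariant of the usual complex Dirac operator twisted by $E$. Counting multiplicities in $\bS$ gives $\pi_!^\tp[E]=\pm\xi$ for $n\equiv7$ mod $8$, and $\pi_!^\tp[E]=\pm\xi/2$ for $n\equiv3$ mod $8$. In the second case the topological index determines $\xi$ modulo $2\Z$, whereas the complex theory determines it modulo $\Z$.
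\end{ex}

\begin{thebibliography}{BGV}

\bibitem[ABS]{ABS} M. Atiyah, R. Bott and A. Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1, 3--38.

\bibitem[APS]{APS} M. Atiyah, V. Patodi and I. Singer, \emph{Spectral asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[AS1]{AS1} M. Atiyah and I. Singer, \emph{The index of elliptic operators I}, Ann. of Math. \textbf{87} (1968), 484--530.

\bibitem[AS4]{AS4} M. Atiyah and I. Singer, \emph{The index of elliptic operators IV}, Ann. of Math. \textbf{93} (1971), 119--138.

\bibitem[AS5]{AS5} M. Atiyah and I. Singer, \emph{The index of elliptic operators V}, Ann. of Math. \textbf{93} (1971), 139--149.

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem[BE]{BE} D. Berwick-Evans, \emph{The families Clifford index and differential KO-theory}, arXiv:2303.09091.

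\bibitem[Bis]{Bis} J.-M. Bismut, \emph{The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. \textbf{83} (1986), 91--151.

\bibitem[BC]{BC} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem[BF]{BF} J.-M. Bismut and D. Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem[BZ]{BZ} J.-M. Bismut and W. Zhang, \emph{Real embeddings and eta invariants}, Math. Ann. \textbf{295} (1993), 661--684.

\bibitem[Bu1]{Bu95} U. Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.

\bibitem[Bu2]{Bu} U. Bunke, \emph{Differential cohomology}, arXiv:1208.3961.

\bibitem[BNV]{BNV} U. Bunke, T. Nikolaus and M. V\"olkl, \emph{Differential cohomology theories as sheaves of spectra}, J. Homotopy Relat. Struct. \textbf{11} (2016), 1--66.

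\bibitem[BS]{BS} U. Bunke and T. Schick, \emph{Uniqueness of smooth extensions of generalized cohomology theories}, J. Topol. \textbf{3} (2010), 110--156.

\bibitem[CS]{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984), 1139--1183.

\bibitem[Fr]{Fr} D. Freed, \emph{Index theory on Pin manifolds}, arXiv:2405.20464.

\bibitem[FL]{FL} D. Freed and J. Lott, \emph{An index theorem in differential K-theory}, Geom. Topol. \textbf{14} (2010), 903--966.

\bibitem[GY]{GY} K. Gomi and M. Yamashita, \emph{Differential KO-theory via gradations and mass terms}, arXiv:2111.01377.

\bibitem[GL]{GL} A. Gorokhovsky and J. Lott, \emph{A Hilbert bundle description of differential K-theory}, Adv. Math. \textbf{328} (2018), 661--712.

\bibitem[GS]{GS} D. Grady and H. Sati, \emph{Differential KO-theory: constructions, computations, and applications}, arXiv:1809.07059.

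\bibitem[HS]{HS} M. Hopkins and I. Singer, \emph{Quadratic functions in geometry, topology, and M-theory}, J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem[Kl]{Kl} K. Klonoff, \emph{An index theorem in differential K-theory}, Ph.D. thesis, University of Texas at Austin, 2008.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem[Su]{Su} T. Su, \emph{Index invariants and eta invariants determine differential KO theory in degrees that are multiples of 8}, arXiv:2511.19904.

\end{thebibliography}

\end{document}
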